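# Pullbacks on refined unramified cohomology from Hensel's lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kok and Zhou proved that refined unramified cohomology is contravariant for all morphisms of smooth schemes over a field. We give a short self-contained proof. It uses no moving lemma, deformation to the normal cone, purity, Gersten resolution or spectral sequence. Its one geometric step is Hensel's lemma, applied to a monic polynomial.

## 1. Introduction

Let $k$ be any field and $\mathrm{Sm}_k$ the category of smooth separated $k$-schemes of finite type. As in [KZ, Definition 2.1], let $H^*(X)$ denote one of the following:

- étale cohomology with coefficients in $\mathcal F(n)$, where $\mathcal F$ is an $\ell^\infty$-torsion étale sheaf on $\operatorname{Spec}k$ and $\ell$ is invertible in $k$;
- for $k=\mathbb C$, the cohomology of $X(\mathbb C)$ with coefficients in an abelian group $A$.

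Let $F_jX$ be the set of points of codimension at most $j$. Schreieder's refined unramified cohomology [S1] is
$$
H^i_{j,\mathrm{nr}}(X)=\operatorname{im}\big(H^i(F_{j+1}X)\to H^i(F_jX)\big),
\qquad
H^i(F_jX)=\varinjlim_{U\supset F_jX\ \text{open}}H^i(U).
$$
A class $\alpha\in H^i(U)$ with $U\supset F_jX$ *represents* its image in $H^i(F_jX)$. Preimages under a non-flat morphism can have the wrong codimension, so representatives cannot always be pulled back.

**Theorem.** *Fix $i$ and $j\ge0$. Every morphism $f\colon X\to Y$ in $\mathrm{Sm}_k$ induces a homomorphism $f^*\colon H^i_{j,\mathrm{nr}}(Y)\to H^i_{j,\mathrm{nr}}(X)$ with the following properties.*

*(a) $\mathrm{id}^*=\mathrm{id}$ and $(f\circ g)^*=g^*\circ f^*$.*

*(b) If $\xi\in H^i_{j,\mathrm{nr}}(Y)$ is represented by $\alpha\in H^i(U)$ and $f^{-1}U\supset F_jX$, then $f^*\xi$ is represented by the ordinary pullback of $\alpha$ to $f^{-1}U$.*

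*(c) If $X$ and $Y$ are equidimensional and admit smooth projective compactifications, then $f^*$ is Schreieder's pullback [S2, Corollary 6.9].*

Parts (a) and (c) are the main theorem of Kok and Zhou [KZ, Theorem 1.1]. In §5 we also check that our maps equal theirs, so the cycle and correspondence actions that they build on these maps are unchanged.

*Convention.* The codimension of $x\in X$ is $\dim\mathcal O_{X,x}$, and the empty set has infinite codimension. For equidimensional $X$ this agrees with the formula $\dim X-\dim\overline{\{x\}}$ in [KZ]. In general that formula must be read on each component. Otherwise, over $\mathbb C$, the group $H^2_{1,\mathrm{nr}}$ would vanish on $\mathbb P^1\sqcup\mathbb A^3$ but not on its retract $\mathbb P^1$.

### Earlier proofs

Schreieder [S2] constructed $f^*$ in the situation of (c). He used a moving lemma for cohomology with support, deduced from Chow's moving lemma.

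Kok and Zhou [KZ] treated all smooth schemes, following Fulton and Rost [R]. They use the deformation space, the double deformation space, and the localization and homotopy invariance theorems for $H^i_{j,\mathrm{nr}}$ from [KZ2]. Déglise, Feld and Jin [DFJ] develop a homotopy coherent form of the deformation method.

The simplest earlier proof we know is due to Alexandrou and Schreieder [AS]. Proving a conjecture of [KZ2], they identify $H^i_{j,\mathrm{nr}}$ with the Zariski hypercohomology of a truncated complex, which is visibly functorial. Their proof has two parts. First they invoke the Bloch–Ogus–Gabber theorem [BO, CTHK], which rests on a geometric presentation lemma, to obtain Gersten resolutions of all cohomology sheaves. Then they compute local cohomology with these resolutions and apply two hypercohomology spectral sequences. Their result also covers some theories that are not homotopy invariant, which neither [KZ] nor this paper treats.

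### What is new

Our contribution is the proof. We keep from [AS] the idea that a truncated complex supplies the functoriality, and we replace both parts of the argument.

1. We write down a complex $I/J$ of flasque sheaves that computes $H^i_{j,\mathrm{nr}}$ directly from the definition (§4). This replaces the Gersten resolutions, the local cohomology computations and the spectral sequences.
2. Flasque Nisnevich sheaves are acyclic, so $I/J$ need only be compared with the truncation Nisnevich-locally. There the comparison follows from Hensel's lemma (§3). This removes the Bloch–Ogus–Gabber theorem and the presentation lemma. Finite and imperfect fields need no separate treatment.

The ingredients have classical antecedents. The complex $J$ is a step of Deligne's décalage [D, 1.3.3] of the coniveau filtration. The relation of this décalage to truncation goes back to Deligne; see also [P]. Lemma 1 is known, and its proof is Godement's argument. Lemma 2 is a weak, Nisnevich-local form of the effacement theorem (compare [SS]). Its geometric step is a form of Weierstrass preparation, and its last step follows Gabber's argument in [CTHK]. We prove both lemmas in full.

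## 2. Cochains

A *Nisnevich neighbourhood* of $x\in X$ is an étale map $X'\to X$ with a point $x'$ over $x$ such that $k(x')=k(x)$. Unless stated otherwise, a *sheaf* is a Nisnevich sheaf of abelian groups, on $\mathrm{Sm}_k$ or on a small site $X_{\mathrm{Nis}}$. Every cover has a finite subcover. We use two standard facts.

**Gluing** [MV, §3, Proposition 1.4]. Let $Z\subset X$ be closed and reduced, with complement $U$. Let $V\to X$ be étale and an isomorphism over $Z$. Then every sheaf $F$ satisfies
$$F(X)=F(U)\times_{F(U\times_XV)}F(V).$$
In particular, sections over $X$ that vanish on $U$ correspond bijectively to sections over $V$ that vanish on $U\times_XV$.

**Hensel's lemma** [M, I.4.2, I.4.3]. A finite scheme over a henselian local scheme is a disjoint union of henselian local schemes. An étale morphism to a henselian local scheme has a section through each rational point of its closed fibre.

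Call a sheaf $F$ *flasque* if $F(V)\to F(U)$ is surjective for every open immersion $U\subset V$ in the site. Injective sheaves are flasque, in any of the topologies used here, because $\mathbb Z[U]\to\mathbb Z[V]$ is injective.

All we use about $H^*$ is that $H^*(X)=H^*(I(X))$, naturally in $X$, for a complex $I$ on $\mathrm{Sm}_k$ with two properties:

- **(I1)** $I$ is a bounded below complex of flasque sheaves.
- **(I2)** $I(X)\to I(\mathbb A^1_X)$ is a quasi-isomorphism for every $X$.

For étale cohomology, take an injective resolution of $\mathcal F(n)$ on $\mathrm{Sm}_k$ with the étale topology. Then (I2) is the usual homotopy invariance [M, VI.4.20]. For $k=\mathbb C$, take an injective resolution of $A$ on the site of complex manifolds and evaluate it on $X(\mathbb C)$. Its terms are Nisnevich sheaves because étale maps are local homeomorphisms, and (I2) holds because $\mathbb C$ is contractible.

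We prove (a) and (b) for every such $I$. This also covers continuous étale cohomology with coefficients $\mathbb Z_\ell(n)$: take the inverse limit of an injective resolution of the system $(\mu_{\ell^r}^{\otimes n})_r$.

The *support* $|a|$ of a cochain $a\in I^p(X)$ is the complement of the largest Zariski open set on which $a$ vanishes. For $Z\subset X$ closed, let $I_Z(X)$ be the complex of cochains supported in $Z$. By (I1) the sequence
$$
0\to I_Z(X)\to I(X)\to I(X\setminus Z)\to0 \tag{1}
$$
is exact.

**Lemma 1.** *Let $F$ be a flasque sheaf on $X_{\mathrm{Nis}}$. For every exact sequence $0\to F\to G\to Q\to0$, the map $G\to Q$ is surjective on sections. Moreover, $F$ has no higher cohomology.*

*Proof.* It suffices to treat sections over $X$. Let $q\in Q(X)$. Choose a maximal open $U\subset X$ on which $q$ lifts, say to $g\in G(U)$. Suppose that $Z=X\setminus U$ is nonempty. Give it the reduced structure and choose a generic point $x$ of it.

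On some Nisnevich neighbourhood $V$ of $x$, the section $q$ lifts to $g'\in G(V)$. Since the residue field at $x$ is unchanged, we can shrink $V$ so that $V\times_XZ\to Z$ is an open immersion. Extend $g-g'\in F(U\times_XV)$ to $e\in F(V)$. Then $g$ and $g'+e$ glue to a lift of $q$ over the union of $U$ and the image of $V$. This contradicts maximality, so $U=X$.

Now take $G$ injective. The first assertion shows that $H^1(X,F)=0$ and that $Q$ is flasque. Dimension shifting gives the vanishing in all positive degrees. ∎

## 3. The local lemma

**Lemma 2.** *Let $X\in\mathrm{Sm}_k$ and $x\in X$. Let $a\in I^p(X)$ be a cocycle with $\operatorname{codim}|a|\ge c\ge1$. Then on some Nisnevich neighbourhood of $x$ we have $a=db$ with $\operatorname{codim}|b|\ge c-1$.*

*Proof.* Put $Z=|a|$. We may assume $x\in Z$. Whenever we pass to a Nisnevich neighbourhood, we replace $a$ and $Z$ by their pullbacks.

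*Step 1: a monic polynomial.* Shrink $X$ so that there is an étale map $\phi\colon X\to\mathbb A^r$. Since $\dim Z<r$, some nonzero polynomial $P(t_1,\dots,t_r)$ vanishes on $\phi(Z)$. As in Nagata's proof of Noether normalization, change coordinates by $t_h\mapsto t_h+t_r^{N^h}$ for $1\le h<r$, where $N>\deg P$. After scaling, $P$ is monic in $t=t_r$.

Put $B=\mathbb A^{r-1}$ and $S=\{P=0\}\subset\mathbb A^1_B$. Then
$$
\phi\colon X\to\mathbb A^1_B\ \text{ is étale},\qquad S\to B\ \text{ is finite},\qquad Z\subset\phi^{-1}(S).
$$
These properties survive étale base change on $B$. Let $y\in S$ and $s\in B$ be the images of $x$.

*Step 2: Hensel's lemma.* Let $L$ be the separable closure of $k(s)$ in the finite extension $k(x)$. Choose an étale map $B'\to B$ with a point over $s$ whose residue field is $L$. The inclusion $L\subset k(x)$ makes $X\times_BB'$ a Nisnevich neighbourhood of $x$. After this base change, $k(x)/k(y)$ is purely inseparable. It is also separable, since $\phi$ is étale. So $k(x)=k(y)$.

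Over the henselization of $B$ at $s$, the scheme $S$ splits into henselian local schemes. Let $S_1$ be the one with closed point $y$. The étale map $\phi^{-1}(S_1)\to S_1$ has a section through $x$. Since $S_1$ is local, one of $t$ and $t-1$ is a unit on it.

The open and closed subscheme $S_1\subset S$, the section and the inverse of this unit are finitely presented data. They are therefore defined over a Nisnevich neighbourhood of $s$, and we base change to that neighbourhood.

The image of the section is open in $\phi^{-1}(S)$. Remove the rest of $\phi^{-1}(S)$ from $X$. Now:

- $\phi^{-1}(S_1)\to S_1$ is an isomorphism, and $Z\subset\phi^{-1}(S_1)$;
- $S_1$ is closed in $\mathbb A^1_B$ and finite over $B$;
- a section $\sigma\colon B\to\mathbb A^1_B$, given by $t=0$ or $t=1$, misses $S_1$.

*Step 3: homotopy invariance.* The set $\phi(Z)\subset S_1$ is closed, its preimage is $Z$, and $\phi$ is an isomorphism over it. By gluing, $a=\phi^*a'$ for a cocycle $a'$ on $\mathbb A^1_B$ supported in $\phi(Z)$.

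Let $C\subset B$ be the image of $\phi(Z)$. By finiteness, $C$ is closed and $\dim C\le r-c$. Apply (I2) to $B$ and to $B\setminus C$. By (1) and the five lemma,
$$\sigma^*\colon I_{\mathbb A^1_C}(\mathbb A^1_B)\to I_C(B)$$
is a quasi-isomorphism. It sends $a'$ to zero, because $\sigma$ misses $\phi(Z)$. Hence $a'=db'$ with $b'$ supported in $\mathbb A^1_C$, which has codimension at least $c-1$. Take $b=\phi^*b'$. ∎

## 4. Proof of the theorem

Put $m=i-j$. Call a cochain $a$ of degree $p$ *small* if $\operatorname{codim}|a|>p-m$. Define a subcomplex $J(X)\subset I(X)$ by
$$
J^p(X)=\{a\in I^p(X): a\text{ and }da\text{ are small}\}.
$$

Étale maps preserve the codimension of points, so they preserve smallness. Conversely, suppose $a$ becomes small on each member of a finite Nisnevich cover. Then $a$ vanishes outside the closure of the union of the images of those supports, so $a$ is small. Thus $J$ is a complex of sheaves on each small site $X_{\mathrm{Nis}}$.

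Every cochain of degree less than $m$ is small. So $J$ contains the truncation
$$
\tau_{<m}I=\big(\cdots\to I^{m-2}\to\ker(I^{m-1}\to I^m)\to0\big).
$$
The truncation is preserved by every morphism in $\mathrm{Sm}_k$, whereas $J$ need not be.

**Proposition 3.** *Let $X\in\mathrm{Sm}_k$.*

1. *$H^i\big(I(X)/J(X)\big)=H^i_{j,\mathrm{nr}}(X)$.*
2. *Each $J^p$ is flasque on $X_{\mathrm{Nis}}$.*
3. *The inclusion $\tau_{<m}I\subset J$ is a quasi-isomorphism of complexes of sheaves on $X_{\mathrm{Nis}}$.*

*Proof.* (1) A cocycle of degree $i$ in the quotient is given by some $a\in I^i(X)$ with $da$ small. This means that $a$ is a cocycle on an open set containing $F_{j+1}X$. So $a$ defines an element of $H^i_{j,\mathrm{nr}}(X)$. Every element arises in this way, because $I^i$ is flasque.

The element is zero exactly when $a=db$ on some open set containing $F_jX$. Since $b$ extends to $X$, this says that $a-db$ is small for some $b\in I^{i-1}(X)$. As $d(a-db)=da$ is small, the condition is equivalent to $a\in dI^{i-1}(X)+J^i(X)$.

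(2) Let $U\subset V$ be an open immersion and $a\in J^p(U)$. Put $Z=|a|$ and let $\overline Z$ be its closure in $V$. Glue $a$ to the zero section on $V\setminus\overline Z$, and extend the result to $\tilde a\in I^p(V)$. Then
$$
|\tilde a|\subset\overline Z,\qquad |d\tilde a|\subset|da|\cup(\overline Z\setminus Z).
$$
The set $\overline Z$ has codimension greater than $p-m$. The set $\overline Z\setminus Z$ contains no generic point of $\overline Z$, so it has codimension greater than $p+1-m$. Hence $\tilde a\in J^p(V)$.

(3) In degrees less than $m$, the two complexes have the same cocycles and the same coboundaries. Let $a$ be a cocycle of $J$ of degree $p\ge m$. Apply Lemma 2 with $c=p-m+1$. Locally, $a=db$ with $\operatorname{codim}|b|>p-1-m$. Both $b$ and $db=a$ are small, so $b\in J^{p-1}$. Thus $J$ is exact in degrees at least $m$. ∎

*Proof of the theorem.* Let $T=I/\tau_{<m}I$, a complex of sheaves on all of $\mathrm{Sm}_k$. Its Nisnevich hypercohomology $\mathbb H^i(X,T)$ is a contravariant functor on $\mathrm{Sm}_k$. The map $I\to T$ gives a natural transformation $H^i(X)\to\mathbb H^i(X,T)$.

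We compute this hypercohomology on $X_{\mathrm{Nis}}$. By Proposition 3(3), the map $T\to I/J$ is a quasi-isomorphism there. By Proposition 3(2) and Lemma 1, the sheaf $I^p/J^p$ has sections $I^p(V)/J^p(V)$ over each $V$. It is therefore flasque, and so acyclic. With Proposition 3(1) we obtain
$$
\mathbb H^i(X,T)\;\cong\;H^i\big(I(X)/J(X)\big)\;=\;H^i_{j,\mathrm{nr}}(X). \tag{2}
$$
Define $f^*$ by transport along (2). This proves (a).

The map $T\to I/J$ commutes with restriction to open subsets and with the projections from $I$. This has two consequences. For an open immersion, our pullback is the usual restriction. Also, the canonical map $H^i(X)\to H^i_{j,\mathrm{nr}}(X)$, written $\alpha\mapsto[\alpha]$, commutes with all pullbacks.

In the situation of (b), put $V=f^{-1}U$ and let $f_V\colon V\to U$ be the restriction of $f$. Since $\xi|_U=[\alpha]$, we get
$$
(f^*\xi)|_V=f_V^*(\xi|_U)=f_V^*[\alpha]=[f_V^*\alpha].
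$$
As $V\supset F_jX$, this is an equality in $H^i(F_jV)=H^i(F_jX)$. This proves (b).

Schreieder's pullback is computed by choosing a representative $\alpha\in H^i(U)$ with $U\supset F_{j+1}Y$ and $f^{-1}U\supset F_{j+1}X$, and pulling it back. So (c) follows from (b). ∎

## 5. Agreement with the Kok–Zhou maps

The theorem is now proved. This section only identifies our maps with those of [KZ, Definition 2.4], which we recall.

Let $D$ be the deformation space of the graph $X\subset X\times Y$. It is smooth and carries a function $t$ whose zero divisor is the normal bundle $\nu\colon N\to X$. The complement of $N$ is $D^\circ=X\times Y\times\mathbb G_m$. The projection $g\colon D\to Y$ is flat on $D^\circ$ and equals $f\circ\nu$ on $N$. Kok and Zhou define $f^*_{\mathrm{KZ}}$ by
$$
\nu^*f^*_{\mathrm{KZ}}\,\xi=\operatorname{sp}\big((g|_{D^\circ})^*\xi\big).
$$
The two flat pullbacks here are defined on representatives, so they agree with ours by (b). The map $\operatorname{sp}$ is given on representatives by $\beta\mapsto-\partial(\{t\}\cup\beta)$, where $\partial$ is the residue along $N$. With their sign convention, the standard residue formula reads
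$$
-\partial\big(\{t\}\cup\alpha|_{W\setminus N}\big)=\alpha|_{W\cap N}
\qquad\text{for }W\subset D\text{ open and }\alpha\in H^i(W).
$$

Represent our class $g^*\xi$ by $\alpha\in H^i(W)$, where $D\setminus W$ has codimension at least $j+2$. By the residue formula, $\alpha|_{W\cap N}$ represents $\nu^*f^*_{\mathrm{KZ}}\,\xi$. Since $N$ is a divisor, $N\setminus W$ has codimension at least $j+1$ in $N$. So by (a) and (b), the same class represents $(g^*\xi)|_N=\nu^*f^*\xi$. Pulling back along the zero section of $\nu$ gives $f^*_{\mathrm{KZ}}\,\xi=f^*\xi$. ∎

## References

[AS] T. Alexandrou and S. Schreieder, *Truncated pushforwards and refined unramified cohomology*, arXiv:2406.07092.

[BO] S. Bloch and A. Ogus, *Gersten's conjecture and the homology of schemes*, Ann. Sci. École Norm. Sup. (4) 7 (1974), 181–201.

[CTHK] J.-L. Colliot-Thélène, R. Hoobler and B. Kahn, *The Bloch–Ogus–Gabber theorem*, Fields Inst. Commun. 16 (1997), 31–94.

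[D] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[DFJ] F. Déglise, N. Feld and F. Jin, *Homotopy coherent Gysin functoriality*, arXiv:2605.01855.

[KZ] K. Kok and L. Zhou, *On the functoriality of refined unramified cohomology*, arXiv:2403.10198.

[KZ2] K. Kok and L. Zhou, *Higher Chow groups with finite coefficients and refined unramified cohomology*, Adv. Math. 458 (2024), 109972.

[M] J. S. Milne, *Étale Cohomology*, Princeton University Press, 1980.

[MV] F. Morel and V. Voevodsky, *$\mathbb A^1$-homotopy theory of schemes*, Publ. Math. IHÉS 90 (1999), 45–143.

[P] K. Paranjape, *Some spectral sequences for filtered complexes and applications*, J. Algebra 186 (1996), 793–806.

[R] M. Rost, *Chow groups with coefficients*, Doc. Math. 1 (1996), 319–393.

[S1] S. Schreieder, *Refined unramified cohomology of schemes*, Compos. Math. 159 (2023), 1466–1530.

[S2] S. Schreieder, *A moving lemma for cohomology with support*, Épijournal Géom. Algébrique (2024), arXiv:2207.08297.

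[SS] J. Schmidt and F. Strunk, *A Bloch–Ogus theorem for henselian local rings in mixed characteristic*, arXiv:1904.02937.
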